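# Reversible Adsorption on a Dense Random Site Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard spheres that adsorb reversibly on points scattered at random in a plane, in the limit of large site density $\alpha$. We prove that the maximum coverage is $\pi/\sqrt{12}-K\alpha^{-1/2}+o(\alpha^{-1/2})$. The constant $K$ is given by a variational formula and satisfies $0.59<K<6.9$. This disproves a mapping to a continuous surface proposed by Talbot, Tarjus and Viot, which predicts a correction of order $1/\alpha$. We also obtain the leading behavior of the adsorption isotherm over the whole range of activity $\lambda$. The isotherm follows that of a continuous surface while $\ln\lambda\ll\sqrt\alpha$. It then crosses over to saturation through a single scaling function of $\ln\lambda/\sqrt\alpha$.

## 1. Introduction

Proteins and colloids often bind to a surface only at discrete ligands, which may be much more closely spaced than the adsorbing particles. One would then like to know how much capacity is lost, relative to a smooth surface, and at what bulk activity the loss appears. The simplest setting for these questions is the random site surface (RSS), where hard spheres bind to frozen, randomly placed points.

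Irreversible adsorption on the RSS maps exactly onto a process on a continuous surface [1]. The reversible case was taken up by Oleyar and Talbot [2]. Their cluster theory describes the isotherm for dimensionless site densities $\alpha\lesssim0.3$, and they asked for a description at larger $\alpha$.

Talbot, Tarjus and Viot [3] expanded the free energy about that of hard disks on a continuous surface, at fixed $\alpha\lambda$. A finite-volume form of this limit is proved in [4]. For infinite activity, Ref. [3] shows that the one-dimensional model is equivalent to hard rods at a pressure $\beta P$ equal to the site density. Its authors argued that the same rule holds in the plane, and built on it approximate isotherms that agree well with simulations at moderate $\alpha$.

Finding the maximum coverage is also the minimal vertex cover problem on a random geometric graph. Mitsche and Penrose [5] proved that the maximum coverage has a thermodynamic limit, and that this tends to the close-packing value as $\alpha\to\infty$. We know of no earlier determination of even the order of the correction.

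Here we determine this correction, and the isotherm that leads up to it. The argument linearizes the hard core about the triangular lattice, an idea due to Salsburg and Wood [6]. Its other borrowed ingredients are a classical proof of Thue's theorem [7], the Brascamp–Lieb inequality [8], a compactness theorem from plasticity [9], and Lipschitz percolation [10].

Section 2 defines the model and states the scaling law for the pressure. Section 3 deduces the maximum coverage. Section 4 describes the structure of dense configurations, and Section 5 proves the scaling law and derives the isotherms.

## 2. Model and scaling function

We take the sphere diameter as the unit of length. The sites form a Poisson process of density $\rho=4\alpha/\pi$. A *packing* is a set of points with mutual distances at least 1. For a square $V$,

$$
\Xi(V)=\sum_{\text{packings of sites in }V}\lambda^{N},\qquad
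p=\lim_{|V|\to\infty}\frac{\mathbb E\ln\Xi(V)}{|V|},\qquad
\theta=\frac\pi4\,\frac{\partial p}{\partial\ln\lambda}, \tag{1}
$$

where $N$ is the number of occupied sites. The limit exists by subadditivity and is convex in $\ln\lambda$. At a kink, $\theta$ may denote any value between the one-sided derivatives.

The maximum coverage $\theta_{\max}$ is $\pi/4$ times the limiting density of the largest packing of sites. Close packing has number density $\rho_0=2/\sqrt3$ and coverage $\theta_{\rm hcp}=\pi\rho_0/4$. We put

$$
z=\rho\lambda,\qquad \mu=\ln z,\qquad \tau=\frac{\sqrt\pi}{3}\,\frac{\mu}{\sqrt\alpha}. \tag{2}
$$

Two comparisons hold for all parameters. First, **at fixed $z$ the pressure is nondecreasing in $\rho$.** Indeed, keep each site with probability $\rho'/\rho$ and raise the activity to $z/\rho'$. The conditional mean of the new partition function is the old one, so the claim follows from Jensen's inequality.

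Second, let $p_{\rm HD}(z)$ be the pressure of hard disks on a continuous surface. Then

$$
0\le p_{\rm HD}(z)-p\le \frac{z^2}{2\rho}. \tag{3}
$$

To see this, consider a surface with sites of density $t\rho$ on which particles may also adsorb anywhere, with activity $(1-t)z$. Let $q(y)\in[0,1]$ be the Gibbs probability that no center is closer than 1 to $y$. An extra site at $y$ multiplies the partition function by $1+\lambda q(y)$. The Poisson differentiation formula [11, Ch. 19] therefore gives

$$
\frac{d}{dt}\mathbb E\ln\Xi=\rho\int_V\mathbb E\big[\ln(1+\lambda q)-\lambda q\big]\,dy\in\big[-\tfrac12\rho\lambda^2|V|,\,0\big],
$$

and integration over $0\le t\le1$ proves (3). This is a rigorous form of the $O(1/\rho)$ estimate in [3]. It says nothing useful near saturation, where we need the following lattice model.

Let $e_1,e_2,e_3$ be unit vectors with zero sum, and let $\mathbb T$ be the triangular lattice they generate. For a field $u:\Lambda\to\mathbb R^2$ on a finite set $\Lambda\subset\mathbb T$, write $u_k=e_k\cdot u$. The *gap* of the bond $(x,x+e_k)$ is

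$$
g_k(x)=u_k(x+e_k)-u_k(x).
$$

The field is *admissible* if all its gaps are nonnegative, and $H(u)$ denotes their sum. An affine field with gradient $A$ is admissible when $e_k\cdot Ae_k\ge0$ for all $k$. Its gaps per site then add up to $\frac32\operatorname{tr}A$.

Attach to each $x\in\mathbb T$ an independent planar Poisson process $P_x$ of unit density. Let $\Lambda_R=\{ie_1+i'e_2:0\le i,i'<R\}$. A *trial* $\mathbf t=(R,A,w,j)$ consists of positive integers $R$ and $j$, an admissible symmetric matrix $A$, and a number $w>0$. Let $\mathcal N$ be the number of admissible fields on $\Lambda_R$ with

$$
u(x)\in P_x\quad\text{and}\quad|u(x)-Ax|<w\qquad\text{for all }x\in\Lambda_R.
$$

The trial is *viable* if $\mathbb P(\mathcal N\ge j)>35/36$. Define

$$
s(\mathbf t)=\frac{\mathbb E[\ln\mathcal N\mid\mathcal N\ge j]}{R^2},\qquad
G(\mathbf t)=\frac32\operatorname{tr}A+\frac{12w}{R},
$$

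$$
\Phi(\tau)=\sup_{\mathbf t\ \rm viable}\big[s(\mathbf t)-\tau G(\mathbf t)\big],\qquad
G_*=\inf_{\mathbf t\ \rm viable}G(\mathbf t). \tag{4}
$$

**Theorem 1.** *The function $\Phi$ is finite and convex on $(0,\infty)$. The function $\Phi(\tau)+2\ln\tau$ is nonincreasing and is at most $2\ln\frac23$. For every $\tau_0>0$,*

$$
\frac{p}{\rho_0}=\ln\lambda+\Phi(\tau)+o(1)\qquad(z\to\infty), \tag{5}
$$

*uniformly over all site densities for which $\tau\le\tau_0$.*

The proof is given in Section 5.

## 3. Maximum Coverage

**Theorem 2.** *As $\alpha\to\infty$,*

$$
\theta_{\max}=\theta_{\rm hcp}-\frac{K}{\sqrt\alpha}+o(\alpha^{-1/2}),\qquad
K=\frac{\sqrt\pi}{3}\,\theta_{\rm hcp}\,G_*, \tag{6}
$$

*and $0.59<\sqrt\pi\,\theta_{\rm hcp}/e\le K<6.9$. The same expansion holds for $\theta$ whenever $\alpha\to\infty$ and $\tau\to\infty$.*

*Proof.* Since $s(\mathbf t)\ge0$, Eq. (4) gives

$$
-\tau G_*\le\Phi(\tau)\le\Phi(1)-(\tau-1)G_*,
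$$

the first inequality for all $\tau>0$ and the second for $\tau\ge1$. Hence $\Phi(\tau)/\tau\to-G_*$.

At fixed $\alpha$, put $f(\mu)=p/\rho_0-\ln\lambda$ and $D(\mu)=1-\theta/\theta_{\rm hcp}$. The function $f$ is convex with slope $-D$. So for $0<a<1$,

$$
\frac{f(\mu)-f((1+a)\mu)}{a}\le\mu D(\mu)\le\frac{f((1-a)\mu)-f(\mu)}{a}. \tag{7}
$$

Let $D_\infty=1-\theta_{\max}/\theta_{\rm hcp}$. Then $D_\infty\le D(\mu')\le D(\mu)$ for $\mu'>\mu$. Keeping only a largest packing in $\Xi$ gives $f(\mu)\ge-D_\infty\ln\lambda$.

Now let $\alpha\to\infty$ at fixed $\tau$, so that $\ln\lambda\sim\mu$. Theorem 1 and Eq. (7) with $a=\frac12$ yield, for all $\mu'>\mu$,

$$
-\frac{\Phi(\tau)}{\tau}-o(1)\le\frac{3\sqrt\alpha}{\sqrt\pi}D_\infty\le\frac{3\sqrt\alpha}{\sqrt\pi}D(\mu')\le\frac{2[\Phi(\tau/2)-\Phi(\tau)]}{\tau}+o(1).
$$

Both outer expressions tend to $G_*$ as $\tau\to\infty$. This proves the two expansions.

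Evaluating $-\tau G_*\le\Phi(\tau)\le2\ln(2/(3\tau))$ at $\tau=2e/3$ gives $G_*\ge3/e$. The trial with $R=j=1$ and $A=0$ is viable as soon as $\pi w^2>\ln36$. Hence $G_*\le12\sqrt{(\ln36)/\pi}<12.82$. ∎

The rule $\beta P=\rho$, combined with the equation of state used in [3], gives $\theta_{\rm hcp}-\theta_{\max}$ of order $1/\alpha$. Theorem 2 rules this out. We show in Section 5.5 that the fault lies in the rule and not in the equation of state.

## 4. Structure of the dense configurations

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

We begin with a quantitative form of the truncated-cell proof of Thue's theorem [7]. Put $r_0=1/\sqrt3$, and call two centers *neighbors* if they are closer than $2r_0$.

**Lemma 1.** *For a packing of $N$ centers, let $\mathcal U$ be the union of the open disks of radius $r_0$ about them. There are numbers $\chi(y)\ge0$, each determined by the center $y$ and its neighbors, such that*

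$$
|\mathcal U|=N/\rho_0+\sum_y\chi(y).
$$

*If $\chi=\chi(y)$ is below an absolute constant, then $y$ has exactly six neighbors. They lie within $C\chi$ of the vertices of a regular hexagon of side 1 centered at $y$. Their distances $1+d_i$ from $y$ satisfy*

$$
\chi=(1+O(\chi))\frac{1}{2\sqrt3}\sum_{i=1}^6d_i. \tag{8}
$$

*Proof.* No point lies in three of the disks. Otherwise two centers would subtend an angle of at most $2\pi/3$ there, and would be closer than $\sqrt3r_0=1$.

A neighbor at distance $1+d$ covers an arc of half-angle $\omega=\arccos((1+d)/2r_0)\le\pi/6$ on the circle about $y$. These arcs are disjoint, so $\sum\omega\le\pi$. Half the overlap of the two disks has area $\xi(\omega)=(\omega-\sin\omega\cos\omega)/3$. The area formula therefore holds with

$$
\chi(y)=6\xi(\pi/6)-\sum\xi(\omega)=\xi_0\Big(\pi-\sum\omega\Big)+\sum\big(\xi_0\omega-\xi(\omega)\big),
$$

where $\xi_0=6\xi(\pi/6)/\pi$. Since $\xi$ is strictly convex and $\xi(0)=0$,

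$$
\chi\ge c\Big[\pi-\sum\omega+\sum\min(\omega,\pi/6-\omega)\Big].
$$

For small $\chi$, exactly six of the angles thus exceed $\pi/12$, and each of these is $\pi/6-O(\chi)$. Disjointness of their arcs gives the hexagon. A seventh neighbor would be at squared distance at most $\frac13+O(\chi)$ from one of the six, which is impossible. Finally, the derivative of $\xi$ with respect to $d$ at $d=0$ is $-1/(2\sqrt3)$, which gives (8). ∎

Next we bound the volume of the set of admissible fields.

**Lemma 2.** *Let $\Lambda$ be the part of $\mathbb T$ in a bounded convex set, and suppose it meets $n_\Lambda$ lattice lines in the three directions together. Confine each $u(x)$ to a given disk of radius $r\ge1$. For $t\in\{\frac12,1\}$,*

$$
\int_{\rm admissible}e^{-tH(u)}\,du\le\Big(\frac{2}{3t}\Big)^{2|\Lambda|}(3r)^{n_\Lambda}. \tag{9}
$$

*If $u$ is prescribed outside a subset $\Lambda_c$, and $H_c$ is the sum of the gaps of the bonds that meet $\Lambda_c$, then*

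$$
\int_{\rm admissible}e^{-H_c(u)}\prod_{x\in\Lambda_c}du(x)\le(2/\sqrt3)^{|\Lambda_c|}(2r)^{n_\Lambda}. \tag{10}
$$

*Proof.* The maps $\pi_ku=(u_k(x))_{x\in\Lambda}$ satisfy $\pi_k\pi_k^*=I$ and $\frac23\sum_k\pi_k^*\pi_k=I$. Under these conditions the geometric Brascamp–Lieb inequality [8] states that, for $f_k\ge0$,

$$
\int\prod_kf_k(\pi_ku)^{2/3}du\le\prod_k\Big(\int f_k\Big)^{2/3}.
$$

Take $f_k=\exp(-\frac{3t}2\sum_x g_k(x))$, restricted to nonnegative $g_k$ and to the allowed ranges of $u_k$. Integrate along the lines parallel to $e_k$. Each gap contributes at most $2/(3t)$, and the first site of each line at most $2r$. This proves (9).

For (10), keep only the bonds $(x-e_k,x)$ with $x\in\Lambda_c$ and $k=1,2$. Write $du(x)=(2/\sqrt3)\,du_1du_2$ and integrate along lines in the same way. ∎

From now on $\ell$ is a large length. Unless stated otherwise, $\Lambda$ is the part of $\mathbb T$ in a square of side $\ell-10$, in any position and orientation. All estimates are uniform in the choice of this square.

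The last lemma says that a field with bounded mean gap is nearly affine on some intermediate scale. Fix $M\ge1$, numbers $\eta,\eta'\in(0,1)$, and a multiple $n$ of 4. Put $M'=2M/\eta$.

For $L=nR$, tile $\mathbb T$ by *cells*, the translates of $\Lambda_L$ under $L\mathbb T$. Divide each cell into $n^2$ *blocks*, translates of $\Lambda_R$. The inner $(n-2)^2$ blocks form the *core* of the cell. A cell is *flat* for $u$ if there is an admissible affine field $h$ with

$$
\tfrac32\operatorname{tr}\nabla h\le M',\qquad |u-h|\le\eta'L\ \text{ on the core}.
$$

**Lemma 3.** *For any integer $L_0\ge1$ there is a finite list of multiples $L\ge L_0$ of $n$ with the following property. For large $\ell$, every admissible $u$ on $\Lambda$ with $H(u)\le M|\Lambda|$ has a scale $L$ in the list at which the flat cells cover all but $3\eta|\Lambda|$ sites.*

*Proof.* For a cell $\Gamma$, let $\bar g_k(\Gamma)$ be the mean of $g_k(x)$ over $x\in\Gamma$. If $nq$ divides $L$, split $\Gamma$ into $q^2$ equal subcells $\Gamma'$, denote the average over them by $\langle\cdot\rangle$, and set

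$$
J(\Gamma)=\sum_k\Big[\sqrt{\bar g_k(\Gamma)}-\big\langle\sqrt{\bar g_k(\Gamma')}\big\rangle\Big]\ge0.
$$

We claim that, for some integer $q$, the conditions $\sum_k\bar g_k(\Gamma)\le M'$ and $J(\Gamma)\le1/q$ imply that $\Gamma$ is flat.

Suppose not, and take counterexamples with $q\to\infty$. Along a subsequence $\bar g_k(\Gamma)\to a_k\ge0$. Expanding the square gives

$$
\Big\langle\big(\sqrt{\bar g_k(\Gamma')}-\sqrt{\bar g_k(\Gamma)}\big)^2\Big\rangle\le2\sqrt{M'}\,J(\Gamma).
$$

By Cauchy–Schwarz, $\langle|\bar g_k(\Gamma')-a_k|\rangle\to0$.

Place $\Gamma$ at the origin and interpolate $u$ linearly on the lattice triangles. Set $U(y)=u(Ly)/L$ on a smooth convex domain $\Omega$ that lies strictly inside the unit rhombus and contains a neighborhood of the rescaled core. On each triangle, $e_k\cdot(\nabla U)e_k$ equals the gap of the side parallel to $e_k$. These three numbers determine the symmetric part of $\nabla U$. That symmetric part is therefore bounded in $L^1(\Omega)$. It converges in distributions to the constant matrix $A$ with $e_k\cdot Ae_k=a_k$.

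We now use the following theorem [9]. On a smooth bounded domain, a sequence of fields whose symmetric gradients are bounded in $L^1$ has an $L^1$-convergent subsequence, after an infinitesimal rigid motion is subtracted from each field. Such motions change neither gaps nor flatness. So we may assume that $U\to h$ in $L^1$. The limit has symmetric gradient $A$, and hence is affine.

This convergence is uniform on the core. Indeed, $U_k$ is nondecreasing along $e_k$ and $U_1+U_2+U_3=0$. Thus, for small $t,t'\ge0$,

$$
U_1(y)\le U_1(y+te_1)\le-U_2(y+te_1-t'e_2)-U_3(y+te_1-t'e_3).
$$

Average over $(t,t')\in[0,r]^2$. The right side becomes a sum of two area averages, and these converge uniformly in $y$. Letting $r\to0$ afterwards gives $\limsup\,\sup(U_1-h_1)\le0$ on the core. The same holds for $k=2,3$. As the three differences sum to zero, they all tend to zero uniformly. The cells are thus eventually flat, a contradiction. This proves the claim.

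Now put $L_i=nL_0q^i$ for $0\le i\le I$. Let $\Lambda'$ be the union of the $L_I$-cells that lie in $\Lambda$ together with their adjacent sites. Then $|\Lambda\setminus\Lambda'|=O(\ell)$, and the mean of $\sum_kg_k$ over $\Lambda'$ is at most $2M$.

The average of $\sum_k\sqrt{\bar g_k}$ over the $L_i$-cells of $\Lambda'$ is nondecreasing in $i$ and lies in $[0,\sqrt{6M}]$. Its increments are the averages of $J$. At some level $i\ge1$ the average of $J$ is therefore at most $\sqrt{6M}/I$. Choose $I\ge q\sqrt{6M}/\eta$. By Markov's inequality, each of the two conditions in the claim fails in at most a fraction $\eta$ of the cells at that level. ∎

## 5. Theory for the adsorption isotherms at high site density

It is convenient to measure displacements in units of the thermal gap. We put

$$
\varepsilon=\frac{3}{2\mu},\qquad m=\rho\varepsilon^2=\tau^{-2},\qquad
\psi(\mu,m)=\frac p{\rho_0}-\mu-2\ln\varepsilon=\frac p{\rho_0}-\ln\lambda-\ln m.
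$$

In this section the processes $P_x$ have density $m$, and trials refer to this density. Rescaling $A$ and $w$ in (4) gives

$$
\varphi(m):=\Phi(m^{-1/2})-\ln m=\sup_{\mathbf t\ \rm viable}\big[s(\mathbf t)-\ln m-G(\mathbf t)\big]. \tag{11}
$$

Equation (5) asserts that $\psi(\mu,m)-\varphi(m)\to0$ uniformly for $m\ge m_0:=\tau_0^{-2}$.

On this range $\varphi$ is bounded below. Take $R=1$, $A=0$, $\pi w^2m_0=200$ and $j=\lceil\pi w^2m/2\rceil$. The trial is viable by Chebyshev's inequality, so

$$
\varphi(m)\ge\varphi_0:=\ln(\pi w^2/2)-12w .
$$

### 5.1 Lower bound

**Proposition 4.** *For fixed $m$, $\liminf_{\mu\to\infty}\psi(\mu,m)\ge\varphi(m)$.*

*Proof.* Fix a viable trial and tile $\mathbb T$ by blocks $Q=x_Q+\Lambda_R$ with $x_Q\in R\mathbb T$. Put $\kappa=4w/R$, and let $\nu$ be a unit vector perpendicular to $e_3$. For $i=1,2,\dots$, let $\mathcal N_{Q,i}$ count the admissible fields on $Q$ with $u(x)\in P_x$ and

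$$
|u(x)-Ax-\kappa x_Q-2wi\nu|<w. \tag{12}
$$

The windows for different $i$ are disjoint, so the $\mathcal N_{Q,i}$ are independent copies of $\mathcal N$. Call $(Q,i)$ *open* if $\mathcal N_{Q,i}\ge j$.

Theorem 1 of [10] applies to independent site percolation on $\mathbb Z^2\times\{1,2,\dots\}$ with parameter above $35/36$. It provides a stationary function $F$, determined by the set of open sites, with three properties:

- every site $(Q,F(Q))$ is open;
- $F$ changes by at most 1 between nearest neighbors in $\mathbb Z^2$;
- $F(Q)$ has an exponential tail.

Choose in each block any field counted by $\mathcal N_{Q,F(Q)}$. The combined field is admissible. A bond along $e_1$ or $e_2$ that joins two blocks has gap at least $\kappa R-2w-2w=0$. A bond along $e_3$ from $Q$ to another block $Q'$ has $e_3\cdot(x_{Q'}-x_Q)\ge R/2$ and $e_3\cdot\nu=0$. Its gap is at least $\kappa R/2-2w=0$.

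We transfer this field to the surface. Let $A'=A+\kappa I$, so that $\frac32\operatorname{tr}A'=G(\mathbf t)$. For small $\varepsilon$, the disks of radius $\frac14$ about the points $(I+\varepsilon A')x$ are disjoint. We may therefore couple the two models so that, within the disk of $x$, the adsorption sites are exactly the points $x+\varepsilon v$ with $v\in P_x$.

Leave empty the blocks with $F(Q)>\varepsilon^{-1/2}$. In the others, put particles at $x+\varepsilon u(x)$. By (12), these points lie within $O(\varepsilon^{1/2})$ of $(I+\varepsilon A')x$. Adjacent lattice points give particles at distance at least $1+\varepsilon g_k(x)\ge1$. All other distances are at least $\sqrt3-o(1)$. So every choice of fields gives a packing of sites.

Given the set of open sites, $\mathcal N_{Q,F(Q)}$ has the law of $\mathcal N$ conditioned on $\mathcal N\ge j$. Hence

$$
\frac p{\rho_0}\ge\frac{1-Ce^{-c/\sqrt\varepsilon}}{\det(I+\varepsilon A')}\big[\ln\lambda+s(\mathbf t)\big]
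=\ln\lambda+s(\mathbf t)-\tfrac32\operatorname{tr}A'+o(1),
$$

because $\varepsilon\ln\lambda\to\frac32$. Take the supremum over trials. ∎

### 5.2 Reduction to the lattice model

Define

$$
Z_\Lambda=m^{-|\Lambda|}\sum_u e^{-H(u)},
$$

where the sum is over admissible fields with $u(x)\in P_x$ and $|u(x)|\le\ell^6$. The factor $m^{-|\Lambda|}$ turns the expectation of such a sum into an integral of the kind bounded in Lemma 2.

**Proposition 5.** *Let $\ell=\mu^{1/20}$, and let $b=b(\mu,m)$ be bounded. Suppose that for some $c>0$, all large $\mu$ and all $\Lambda$,*

$$
\mathbb P(\ln Z_\Lambda>b|\Lambda|)\le e^{-c\ell^2}.
$$

*Then $\psi(\mu,m)\le b+o(1)$, uniformly over any set of $m$ on which the hypotheses hold uniformly.*

*Proof.* Tile $V$ by squares $S$ of side $\ell$. Let $S^{(d)}$ be $S$ with a border of width $d$ removed, and put

$$
\Delta(S)=\sum_{y\in S^{(2)}}\chi(y)+|S^{(2)}\setminus\mathcal U|.
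$$

This depends only on the centers in $S$. Lemma 1 gives $N\le\rho_0\big(|V|+O(|V|^{1/2})-\sum_S\Delta(S)\big)$. Write $\lambda^N=z^N\rho^{-N}$ and drop the exclusion between different squares. We obtain

$$
p\le\rho_0\mu+\ell^{-2}\,\mathbb E\ln W,\qquad
W=\sum_{\text{packings of sites in }S}\rho^{-N}e^{-\rho_0\mu\Delta(S)}. \tag{13}
$$

The sum of $\rho^{-N}$ over all sets of sites in a region of area $a$ has mean $e^a$. So $\mathbb EW\le e^{\ell^2}$. Put $\zeta=\varepsilon\ell^3$. The part $W'$ of $W$ with $\Delta>\zeta$ has mean at most $e^{\ell^2-\sqrt3\ell^3}$.

Consider a packing with $\Delta\le\zeta$. Some center $y_0$ is within distance 1 of the midpoint of $S$, since otherwise a disk of radius $1-r_0$ would be uncovered. Every center in $S^{(2)}$ has a hexagon of neighbors as in Lemma 1, with error $O(\zeta)$. The hexagons of two neighbors are aligned up to an angle $O(\zeta)$, because they share a bond.

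Let $\Theta$ be a rigid motion that places $\mathbb T$ on $y_0$ and its hexagon. Any point of $\Theta\mathbb T$ in $S^{(4)}$ is joined to $y_0$ by a lattice path of $O(\ell)$ steps in $S^{(3)}$. Follow this path from neighbor to neighbor. After $i$ steps the angular error is $O(i\zeta)$ and the positional error is $O(i^2\zeta)$. Hence there is a center within $C\varepsilon\ell^5$ of the given lattice point.

Round the translation and the angle of $\Theta$ to a grid of mesh $\varepsilon$. This leaves at most $C\varepsilon^{-3}$ possible motions and preserves the error bound. For $x\in\Lambda=\mathbb T\cap\Theta^{-1}S^{(5)}$ we now have centers

$$
y(x)=\Theta\big(x+\varepsilon v(x)\big),\qquad|v(x)|\le C\ell^5.
$$

There are no other centers in $S^{(6)}$, because the covering radius of $\mathbb T$ is $r_0<1$.

Let $1+d\ge1$ be the distance between $y(x)$ and $y(x+e_k)$. The corresponding gap of $v$ is $d/\varepsilon+O(\varepsilon\ell^{10})$, and $\varepsilon\ell^{10}=O(\ell^{-10})$. So $u(x)=v(x)+\ell^{-9}x$ is admissible, and $|u|\le\ell^6$. Summing (8) over the centers $y(x)$ counts each bond twice and gives $\sum d\le\sqrt3\Delta(1+C\zeta)$. Since $\sqrt3/\varepsilon=\rho_0\mu$ and $\zeta\Delta/\varepsilon\le\varepsilon\ell^6\to0$,

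$$
H(u)\le\rho_0\mu\Delta+1.
$$

For fixed $\Theta$, the sites within distance $\frac14$ of the different points $\Theta x$ are independent. In the variable $u$ they have density $m$. Also $\rho^{-1}=\varepsilon^2/m$. Therefore

$$
W\le W'+e\,W_\partial\sum_\Theta\varepsilon^{2|\Lambda|}Z_\Lambda^\Theta .
$$

Here $Z_\Lambda^\Theta$ has the law of $Z_\Lambda$, and $W_\partial$ is the sum of $\rho^{-N}$ over packings of sites in $S\setminus S^{(6)}$. We have $\mathbb EW_\partial\le e^{24\ell}$ and $|\Lambda|=\rho_0\ell^2+O(\ell)$.

By Markov's inequality, the hypothesis, and a union bound over $\Theta$,

$$
\ln W\le\rho_0\ell^2(2\ln\varepsilon+b)+O(\ell\ln\ell)
$$

outside an event of probability $\delta_\ell\le e^{-\ell}$. By Jensen's inequality, this event contributes at most $\delta_\ell(\ell^2-\ln\delta_\ell)=o(1)$ to $\mathbb E\ln W$. Substitute into (13). ∎

By (9) and Markov's inequality, Proposition 5 applies to any constant $b>2\ln\frac23$. Together with Proposition 4, this gives

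$$
\varphi(m)\le2\ln\tfrac23. \tag{14}
$$

### 5.3 Upper bound for the lattice model

**Proposition 6.** *For $m_0,\delta>0$ there is $c>0$ such that, for large $\ell$ and all $m\ge m_0$,*

$$
\mathbb P\big(\ln Z_\Lambda>(\varphi(m)+\delta)|\Lambda|\big)\le e^{-c\ell^2}.
$$

The difficulty is that a field can adapt its large-scale shape to the disorder. Lemma 3 will show that this freedom carries negligible entropy.

*Proof.* Write $\varphi=\varphi(m)$. Constants $C$ depend only on $m_0$. Terms $O(\ell\ln\ell)$ may depend on all the fixed parameters, but not on $m$.

*Step 1: one block.* Let $0<\eta<1$ and $w=\eta R$. Let $A$ be symmetric and admissible, with $a=\frac32\operatorname{tr}A\le\eta R$. Define

$$
X=R^{-2}\ln\mathcal N-\ln m-a\in[-\infty,\infty).
$$

The gaps telescope along the fewer than $4R$ lattice lines of the block. Each direction has between $R^2-2R$ and $R^2$ bonds. So every field counted by $\mathcal N$ satisfies

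$$
R^2(a-10\eta)\le H(u)\le R^2(a+8\eta). \tag{15}
$$

The upper bound and (9), with $r=R$, give $\mathbb Ee^{R^2X}\le C^{R^2}$. By Jensen's inequality, $\mathbb Ee^X\le C_1$ for an absolute constant $C_1$.

Choose $B>0$ with $C_1-B/36\le\varphi_0$, and put $Y=\max(X,-B)$. We claim that $\mathbb EY\le\varphi+12\eta$. There are two cases.

- If $\mathbb P(X\ge-B)\le35/36$, then $\mathbb EY\le C_1-B/36\le\varphi$.
- Otherwise, the event $\{X\ge-B\}$ equals $\{\mathcal N\ge j\}$ for a viable trial. Then (11) gives $\mathbb EY\le\mathbb E[X\mid X\ge-B]\le\varphi+12\eta$.

For $0<\gamma\le\frac12$ we have $e^{\gamma Y}\le1+\gamma Y+C\gamma^2(B^2+e^X)$. Hence

$$
\mathbb Ee^{\gamma X}\le\exp\big[\gamma(\varphi+12\eta+C\gamma)\big]. \tag{16}
$$

The same bounds hold if the windows are centered on any affine field with symmetric gradient $A$. Subtracting an infinitesimal rigid motion changes neither the gaps nor the joint law of the $P_x$.

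*Step 2: coding the shape.* By (9) with $t=\frac12$, the part of $Z_\Lambda$ with $H>M|\Lambda|$ has mean at most

$$
e^{-M|\Lambda|/2}(4/3)^{2|\Lambda|}e^{O(\ell\ln\ell)}.
$$

Fix $M\ge1$ so that this part exceeds $e^{\varphi_0|\Lambda|}$ with probability at most $e^{-|\Lambda|}$.

For the other fields, apply Lemma 3 with $n\ge4/\eta$, $L_0\ge nM'/\eta$ and $\eta'=\eta/(C_2n)$. The absolute constant $C_2$ and the integer $n$ are fixed below. Assign to each field a scale $L=nR$ supplied by the lemma.

Divide every cell into 16 subcells of side $L/4$. The *code* of $u$ at scale $L$ records:

- the set of flat cells contained in $\Lambda$;
- the integers $\lfloor\bar u_k/(\eta'L)\rfloor$, $k=1,2$, for every subcell contained in $\Lambda$, where $\bar u_k$ is the mean of $u_k$ on the subcell.

By convexity, the subcells in a row parallel to $e_k$ are consecutive. Along such a row $\bar u_k$ is nondecreasing, and its total increase over all rows is at most $4H(u)/L$. For each $k$ there are thus at most $16|\Lambda|/L^2$ nonnegative integer increments, with sum at most $4M|\Lambda|/(\eta'L^2)+O(\ell)$. The first entries of the rows can be chosen in $e^{O(\ell\ln\ell)}$ ways. Counting the increments by a binomial coefficient gives

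$$
\ln\#\{\text{codes}\}\le\frac{C|\Lambda|}{n^2R^2}\ln\Big(2+\frac{C_2Mn}{\eta}\Big)+O(\ell\ln\ell)\le\frac{\gamma\eta|\Lambda|}{R^2}. \tag{17}
$$

The last inequality holds for large $\ell$, once $n$ is chosen large in terms of $M$, $\gamma$ and $\eta$.

For each code, fix one admissible field with that code, independently of the $P_x$. Let $h^0$ be its affine approximation on a flat cell. Let $u$ be another field with the same code, and $h$ its approximation on that cell.

The four central subcells lie in the core. The means of $h-h^0$ over them are therefore $O(\eta'L)$. As $h-h^0$ is affine, it is $O(\eta'L)$ on the whole cell. For a suitable absolute constant $C_2$, it follows that

$$
|u-h^0|<C_2\eta'L=\eta R\quad\text{on the core}. \tag{18}
$$

*Step 3: summing over codes.* Fix a code and let $Z_c$ be its contribution to $Z_\Lambda$. Consider the blocks $Q$ in the cores of its flat cells. The remaining sites form a set $\Lambda_c$ with $|\Lambda_c|\le(3\eta+4/n)|\Lambda|\le4\eta|\Lambda|$.

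Step 1 applies to each $Q$, by (18) and because $M'\le\eta R$. It gives independent variables $X_Q$. Drop the bonds between different blocks $Q$. Then (10) and the lower bound in (15) give

$$
\mathbb E\big[Z_c\mid P_x,\ x\notin\Lambda_c\big]\le(2/\sqrt3)^{|\Lambda_c|}e^{O(\ell\ln\ell)}\prod_Qe^{R^2(X_Q+10\eta)}.
$$

Raise this to the power $\gamma/R^2\le1$. Conditional Jensen, Eq. (16), and $\varphi\ge\varphi_0$ yield, for large $\ell$,

$$
\mathbb E Z_c^{\gamma/R^2}\le\exp\Big[\frac{\gamma|\Lambda|}{R^2}\big(\varphi+C\eta+C\gamma\big)\Big].
$$

The map $t\mapsto t^{\gamma/R^2}$ is subadditive. So by (17) the same bound, with a larger $C$, holds for the total contribution $Z^{(L)}$ of all codes at scale $L$.

The constant $C$ does not depend on $\eta$ or $\gamma$. We may therefore choose these at the outset so that $C\eta+C\gamma\le\delta/4$. Markov's inequality now gives

$$
\mathbb P\big(\ln Z^{(L)}>(\varphi+\delta/2)|\Lambda|\big)\le e^{-\gamma\delta|\Lambda|/(4R^2)}.
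$$

The list of scales is finite and does not depend on $\ell$ or $m$. Summing over it completes the proof. ∎

### 5.4 Proof of Theorem 1

By (14), $\Phi$ is finite and $\Phi(\tau)+2\ln\tau\le2\ln\frac23$. As a supremum of affine functions, $\Phi$ is convex and hence continuous.

Propositions 5 and 6 give $\psi\le\varphi+o(1)$, uniformly for $m\ge m_0$. With Proposition 4, we get $\psi(\mu,m)\to\varphi(m)$ for every $m$.

By the first comparison of Section 2, $\psi$ is nondecreasing in $m$. So is its limit $\varphi$, which means that $\Phi(\tau)+2\ln\tau$ is nonincreasing.

Finally, $\varphi$ is continuous, bounded and monotone on $[m_0,\infty)$. This range splits into finitely many intervals on each of which $\varphi$ varies by less than any given amount. Proposition 4 at their left endpoints, and the monotonicity of $\psi$, make the lower bound uniform. ∎

### 5.5 The isotherms

**Theorem 3.** *Let $\alpha\to\infty$, with $\lambda$ depending on $\alpha$.*

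*(a) If $z\to z_*\in(0,\infty)$ and $p_{\rm HD}$ is differentiable at $z_*$, then $\theta$ tends to the hard-disk coverage at activity $z_*$.*

*(b) If $z\to\infty$ and $\tau\to0$, then $\theta_{\rm hcp}-\theta\sim2\theta_{\rm hcp}/\ln z$.*

*(c) If $\tau\to\tau_*\in(0,\infty)$, then*

$$
\theta_{\rm hcp}-\theta\sim\frac{\sqrt\pi}{3}\,\theta_{\rm hcp}\,\frac{|\Phi'(\tau_*)|}{\sqrt\alpha}.
$$

*At the at most countably many kinks of $\Phi$, the two one-sided derivatives give asymptotic upper and lower bounds instead.*

*(d) If $\tau\to\infty$, then $\theta_{\rm hcp}-\theta\sim K/\sqrt\alpha$.*

*Proof.* Part (a) follows from (3) and convexity, and part (d) is contained in Theorem 2.

For (b) and (c), insert (5) into (7):

$$
\frac{\Phi(\tau)-\Phi((1+a)\tau)}{a}-o(1)\le\mu D\le\frac{\Phi((1-a)\tau)-\Phi(\tau)}{a}+o(1).
$$

In case (c), take the limit and then let $a\to0$. The one-sided derivatives of $\Phi$ are at most $-G_*<0$, so the limit does not vanish.

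In case (b), $\Phi(\tau)+2\ln\tau$ has a finite limit as $\tau\to0$, because it is monotone and bounded above. The two bounds therefore tend to $2a^{-1}\ln(1+a)$ and $-2a^{-1}\ln(1-a)$. Both tend to 2 as $a\to0$. ∎

Passing to subsequences in (b)–(d) shows that, for all large $\alpha$ and $z$,

$$
c\Big(\frac1{\ln z}+\frac1{\sqrt\alpha}\Big)\le\theta_{\rm hcp}-\theta\le C\Big(\frac1{\ln z}+\frac1{\sqrt\alpha}\Big).
$$

Case (b) is the free-volume form predicted for a continuous surface [6]. Because (5) is uniform, we may also let $\alpha\to\infty$ first and use (3). The proof of (b) then gives $1-\theta/\theta_{\rm hcp}\sim2\rho_0/(\beta P)$ for hard disks. The pressure at which hard disks reach the coverage $\theta_{\max}(\alpha)$ is therefore

$$
\beta P\sim\frac{2\rho_0\theta_{\rm hcp}}{K}\sqrt\alpha .
$$

It grows as the square root of the site density. The rule $\beta P=\rho$ of [3] thus fails in two dimensions at large $\alpha$.

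## 6. Conclusion

We have determined the leading behavior of the RSS isotherm at high site density, from low activity to saturation. The discreteness of the sites becomes important when the thermal gap between neighboring spheres, of order $1/\ln z$, shrinks to the spacing between sites, of order $\alpha^{-1/2}$. The crossover is described by the function $\Phi$, whose slope at infinity fixes the maximum coverage. Equivalently, Eq. (6) gives the second term in the independence number, and hence in the minimal vertex cover, of a dense planar random geometric graph.

These results are asymptotic, and the proof gives no useful rate for the error terms. At moderate $\alpha$, the approximations of [2, 3] remain the practical choice. Our bounds on $K$ are far apart, although every viable trial in (4) supplies an upper bound. We also do not know whether $\Phi$ is differentiable everywhere. A kink would appear as a step in the rescaled isotherm.
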